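# Beyond exactness: optimality of the ensemble Kalman update and ensemble filters of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble Kalman update (EnKU) conditions exactly on a special set of joint laws, and nonlinear filtering problems generically lie outside that set. We study the error that remains, in one step and over long times. We first show that, for *every* joint law, the EnKU has no larger expected error than any square root update, under every translation-invariant proper scoring rule. We then consider nonlinear, possibly chaotic, partially observed systems with noise of size $\varepsilon$, over time horizons that may be exponentially long. Ensemble Kalman filters approximate the Bayesian filter to order $\varepsilon$, and the stochastic filter has the smallest leading error among them. An explicit observation-dependent correction of the EnKU, which is still affine, attains order $\varepsilon^2$, and in general no affine map does better. Transport maps built from polynomials of degree $p$ attain order $\varepsilon^p$. With $N$ members the error is of order $\varepsilon^p+N^{-1/2}$. The constants are polynomial in the dimension and in the logarithms of the horizon, $N$ and $1/\varepsilon$.

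**Key words.** Ensemble Kalman filter; measure transport; nonlinear filtering; order of accuracy; long-time accuracy.

**AMS subject classifications.** 65C35, 62F15, 93E11

## 1. Introduction

An ensemble filter alternates between simulating a model and conditioning the simulated states on data. Let $(X,Y)\sim\pi$ be a forecast state in $\mathbb R^n$ and its simulated observation in $\mathbb R^m$, with means $m_X,m_Y$, and let $y_\star$ be the actual observation. The stochastic ensemble Kalman filter (EnKF) conditions by applying the EnKU

$$(x,y)\longmapsto x+K(y_\star-y),\qquad K=\Sigma_{XY}\Sigma_{YY}^{\dagger}.$$

Jorgensen and Marzouk [12] proved that this map returns the posterior precisely when $X-KY$ is independent of $Y$. On that *exact set*, it is generically the only affine map to do so.

### 1.1. What exactness leaves open

The same paper shows that models with additive observation noise generically lie outside the exact set, and its analysis covers a single step. Three questions remain.

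1. Is the EnKU still preferable to square root updates when neither is exact?
2. What is gained by letting the gain depend on $y_\star$, as learned filters do [2], or by using nonlinear maps [20]?
3. Do these advantages survive many assimilation cycles and a finite ensemble?

### 1.2. Summary of main results

Theorem 2.1 answers the first question for all joint laws with finite second moments. The error of a square root update equals the error of the EnKU plus the divergence between the two outputs.

We answer the other two questions in the small-noise regime. The table gives the Hellinger distance to the Bayesian filter, up to the factors described in the abstract.

| Analysis step | Error | Sharpness |
|---|---|---|
| Any Kalman-type update | $\varepsilon$ (Theorem 3.2) | The EnKU has the smallest leading error; no weakly observation-dependent map has higher order |
| EnKU with an observation-dependent correction | $\varepsilon^2$ (Theorem 4.1) | No affine map has higher order (Theorem 4.3) |
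| Transport of degree $p$ | $\varepsilon^p$ (Theorem 4.1) | Not addressed for $p\ge2$ |

Theorem 4.2 extends the bounds for the EnKU, its correction and the degree-$p$ maps to finite ensembles. No mixing or stability property of the Bayesian filter is assumed.

### 1.3. A comment on earlier work

Carrillo, Hoffmann, Stuart and Vaes [5] and Calvello, Monmarché, Stuart and Vaes [3] bound the distance from the EnKF to the Bayesian filter over a fixed horizon. Their bounds are of first order in the departure from Gaussianity or linearity. The long-time results [6, 7, 10] concern linear models, and [19] concerns state estimation rather than the posterior law. For general transport filters, [11] bounds the distance to the filter's own mean-field limit, which leaves the bias open.

Small-noise expansions of the filter and the efficiency of the extended Kalman filter are classical [13, 18], so the first-order bound for the EnKF is to be expected. To our knowledge, the comparison theorems, the higher-order bounds and the barriers are new.

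Several ingredients are borrowed. Stochastic and deterministic filters were compared under non-Gaussianity in [14, 17]. Our correction of the mean is a form of Hodyss's quadratic update [9], and observation-dependent moment matching goes back to Lei and Bickel [16]. The degree-$p$ update is a composite map in the sense of Spantini, Baptista and Marzouk [20], fitted here by moment equations. The stability argument combines projective contraction [1] with truncation [15].

### 1.4. Notation

We write $\gamma$ for the standard Gaussian density in any dimension and $h_a$ for its orthonormal Hermite polynomials. The *Hermite moments* of a law are the expectations of the $h_a$. The Hellinger distance is given by $d_H^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, and $T_h\nu$ is the translate of $\nu$ by $h$. Unless an ensemble size is mentioned, filters are understood in the mean-field sense [4].

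## 2. The EnKU outside its exact set

Following [12], an affine update $Ax+By+c$ is *weakly observation-dependent* if only $c$ depends on $y_\star$. We call it *Kalman-type* if, in addition, its output has mean $m_X+K(y_\star-m_Y)$ and covariance $\Sigma_{XX}-K\Sigma_{YX}$. This class contains the EnKU and the square root and Gaussian optimal transport updates considered in [12].

A proper scoring rule $\mathsf S$ defines the divergence $\mathsf D(\mu,\nu)=\mathbb E_{X\sim\mu}[\mathsf S(\nu,X)-\mathsf S(\mu,X)]\ge0$ [8]. It is *translation-invariant* if $\mathsf S(T_h\nu,x+h)=\mathsf S(\nu,x)$. The logarithmic score, the energy score and the continuous ranked probability score are examples.

**Theorem 2.1.** *Let $\pi$ have finite second moments. Let $\mu_y^{\rm E}$ and $\mu_y$ be the outputs of the EnKU and of a Kalman-type update at $y_\star=y$. For every translation-invariant proper score with finite expected values,*

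$$\mathbb E\,\mathsf D(\pi_{X|Y},\mu_Y)=\mathbb E\,\mathsf D(\pi_{X|Y},\mu^{\rm E}_Y)+\mathsf D(\mu_y^{\rm E},\mu_y),\tag{2.1}$$

*where the last term does not depend on $y$. For the Kullback–Leibler divergence, (2.1) holds in $[0,\infty]$, and the error of the EnKU is the mutual information $I(X-KY;Y)$.*

The proof, like all others, is in the appendix. The reason is elementary. Every Kalman-type update places a fixed shape around the Kalman mean. The best fixed shape is the law of the residual $X-KY$, which is the shape the EnKU uses. The exact set is the set on which the mutual information vanishes.

## 3. Optimality over many cycles

We now consider the model

$$X_t=\Psi(X_{t-1})+\varepsilon\xi_t,\qquad Y_t=HX_t+\varepsilon\eta_t,\qquad X_0\sim\mathcal N(m_0,\varepsilon^2P_0),\tag{3.1}$$

with independent noises $\xi_t\sim\mathcal N(0,\Sigma)$ and $\eta_t\sim\mathcal N(0,R)$. The Bayesian filter is $\pi_t=\mathrm{Law}(X_t\mid Y_1,\dots,Y_t)$. Each ensemble filter starts from the law of $X_0$, forecasts with (3.1), and applies its update to its own forecast law.

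**Assumption 3.1.** There are positive constants $c_0,c_1,\dots$, $\delta_0$ and $\theta_0<1$ with the following properties.

1. The matrices $H,\Sigma^{\pm1},R^{\pm1},P_0^{\pm1}$ have norm at most $c_0$.
2. The map $\Psi$ is smooth, its range has diameter at most $c_0n$, and $\|\nabla^j\Psi\|\le c_j$ as a multilinear map for every $j\ge1$.
3. For every sequence with $x_0=m_0$ and $|x_t-\Psi(x_{t-1})|\le\delta_0$, there are matrices $G_t$ with $\|G_t\|\le c_0$ such that, for all $s<t$,
$$\|(I-G_tH)\nabla\Psi(x_{t-1})\cdots(I-G_{s+1}H)\nabla\Psi(x_s)\|\le c_0\theta_0^{t-s}.$$

The last condition is uniform detectability. It holds for arbitrary $\Psi$ when $H=I$. The dynamics may be chaotic and need not be close to linear.

For a horizon $T\ge1$, put

$$\Lambda=n+m+\log(T/\varepsilon).$$

We write $O^*(a)$ for a quantity bounded by $C\Lambda^Ca$. *With high probability* means with probability at least $1-Ce^{-c\Lambda^2}$. The constants $C,c$ depend only on those in Assumption 3.1 and on the order $p$ introduced below.

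All results for (3.1) are under Assumption 3.1 and the conditions $\varepsilon<1$ and $\varepsilon\Lambda^{C_0}\le1$, where $C_0$ is a large constant of the same kind. They therefore allow $T=\exp(\varepsilon^{-a})$ for some $a>0$.

**Theorem 3.2.** *Let $\mu_t^{\rm E}$ be the stochastic EnKF. With high probability, for all $t\le T$ and every filter $\mu_t$ that uses Kalman-type updates, $d_H(\pi_t,\mu_t)=O^*(\varepsilon)$ and*

$$d_H^2(\pi_t,\mu_t)=d_H^2(\pi_t,\mu_t^{\rm E})+\frac1{24}\big|\kappa(\mu_t)-\kappa(\mu_t^{\rm E})\big|^2+O^*(\varepsilon^3).\tag{3.2}$$

*Here $\kappa$ is the tensor of standardized third moments and $|\cdot|$ is its Euclidean norm.*

The first two terms on the right are in general of order $\varepsilon^2$. Unlike (2.1), this identity is not an average over the data: it holds at each time along typical observation records. All Kalman-type filters make the same leading error in the mean and covariance, and the stochastic EnKF makes no leading error in the skewness.

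## 4. Beyond first order

### 4.1. Observation-dependent and nonlinear updates

Write the whitened residual and innovations as

$$Z=\Sigma_Z^{-1/2}\big(X-m_X-K(Y-m_Y)\big),\qquad D=\Sigma_{YY}^{-1/2}(Y-m_Y),\qquad d=\Sigma_{YY}^{-1/2}(y_\star-m_Y),$$

where $\Sigma_Z=\Cov(X-KY)$ is the residual covariance $\Sigma_{XX}-K\Sigma_{YX}$. Our updates return $m_X+K(y_\star-m_Y)+\Sigma_Z^{1/2}Z^{\rm a}$. The EnKU is the choice $Z^{\rm a}=Z$.

The **corrected EnKU** takes

$$Z^{\rm a}=Z+b+\tfrac12\Delta Z,\qquad b=\tfrac12\mathbb E\big[Z\big((D\cdot d)^2-|D|^2\big)\big],\qquad \Delta=\mathbb E\big[ZZ^\top(D\cdot d)\big].\tag{4.1}$$

This map is affine in $(x,y)$, with coefficients that depend on $y_\star$. It uses only ensemble averages and no likelihood evaluations. On the exact set, $b$ and $\Delta$ vanish.

The **degree-$p$ update** removes higher-order dependence between $Z$ and $D$. Let

$$\mathcal I_p=\{(a,b):a\ne0,\ b\ne0,\ |a|+|b|\le p+1\}.$$

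For $\phi$ in the span of the products $h_a(z)h_b(D)$ with $(a,b)\in\mathcal I_p$, put $S_D(z)=z+\nabla_z(\chi\phi)(z,D)$. Here $\chi$ is a fixed smooth cutoff, rescaled to equal one on the ball of radius $\varepsilon^{-1/(2p+2)}$ and zero outside twice that ball. Choose the solution $\phi$ of smallest coefficient norm to

$$\mathrm{Cov}\big(h_a(S_D(Z)),h_b(D)\big)=0,\qquad(a,b)\in\mathcal I_p,\tag{4.2}$$

and set

$$Z^{\rm a}=S_d^{-1}(S_D(Z)).$$

If there is no solution, or $S_d$ is not invertible, use $\phi=0$. The proof shows that this fallback is not needed with high probability. For $p=1$ the update is the EnKU.

**Theorem 4.1.** *Fix $p\ge1$ and let $\mu_t$ be the filter that uses the degree-$p$ update. With high probability,*

$$\max_{t\le T}d_H(\pi_t,\mu_t)=O^*(\varepsilon^p).$$

*The filter that uses the corrected EnKU satisfies the same bound with $p=2$.*

### 4.2. Finite ensembles

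With $N$ members, each member receives independent initial, model and observation noise. All expectations in the update are replaced by ensemble averages.

**Theorem 4.2.** *Replace $\Lambda$ by $n+m+\log(NT/\varepsilon)$ and assume $(\varepsilon+N^{-1/2})\Lambda^{C_0}\le1$. Let $X_t^1,\dots,X_t^N$ be the members of one of the filters in Theorem 4.1. For each function $g$ with $|g|\le1$ and Lipschitz constant at most $1/\varepsilon$, with high probability,*

$$\max_{t\le T}\Big|\frac1N\sum_{i=1}^Ng(X_t^i)-\int g\,d\pi_t\Big|=O^*\big(\varepsilon^p+N^{-1/2}\big).$$

The filter has width of order $\varepsilon$, so these test functions resolve its shape. The required ensemble size is polynomial in the dimension, and no inflation is used.

### 4.3. Barriers for affine maps

The two affine orders are already sharp at the first step of a scalar model.

**Theorem 4.3.** *Take $n=m=1$, $H=\Sigma=R=P_0=1$ and $m_0=0$. Let $\Psi$ satisfy Assumption 3.1 and equal $x+x^k$ near zero. Let $\mu_1$ be the output of an affine update applied to the exact forecast law. As $\varepsilon\to0$:*

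1. *If $k=2$, every weakly observation-dependent update has $\mathbb E\,d_H(\pi_1,\mu_1)\ge c\varepsilon$.*
2. *If $k=3$ and $\Psi$ is odd, every affine update has $\mathbb E\,d_H(\pi_1,\mu_1)\ge c\varepsilon^2$.*
3. *If $k=2$ and an update $\alpha x+\beta(y-x)+c$ has error $o(\varepsilon)$ at a fixed value of $y_\star/\varepsilon$, then $\alpha\to1/3$ and $|\beta|\to2/3$.*

The limits in the last part are the coefficients of the EnKU, up to the sign of the symmetric simulated noise. Correcting the mean and covariance of a square root filter therefore does not give second order. The correction has to start from the EnKU.

## 5. Discussion

The EnKU is distinguished well beyond the laws on which it is exact. It is optimal among Kalman-type updates for every joint law, and this ranking persists to leading order in nonlinear small-noise filtering. Observation dependence adds exactly one order of accuracy to affine maps, and nonlinear transport adds arbitrarily many.

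The multi-step results require small noise and nondegenerate model error. We have not optimized the powers of $\Lambda$, and we do not claim that order $p$ is the best possible for maps of degree $p\ge2$. Localization and ensembles smaller than the dimension are not covered.

## Appendix A. Proofs

### A.1. Proof of Theorem 2.1

Put $W=X-KY$ and $\nu_W=\mathrm{Law}(W)$. Then $\mu_y^{\rm E}=T_{Ky}\nu_W$. A Kalman-type update has $\mu_y=T_{Ky}\nu$ for a fixed law $\nu$, because changing $y$ only translates its output and its mean is prescribed. By translation invariance,

$$\mathbb E\,\mathsf S(\mu_Y,X)-\mathbb E\,\mathsf S(\mu_Y^{\rm E},X)=\mathbb E[\mathsf S(\nu,W)-\mathsf S(\nu_W,W)]=\mathsf D(\nu_W,\nu).$$

This is (2.1). For the Kullback–Leibler divergence, use the chain rule $\mathbb E\,\mathrm{KL}(\pi_{W|Y}\|\nu)=I(W;Y)+\mathrm{KL}(\nu_W\|\nu)$. ∎

### A.2. Graded functions

From now on $p\ge2$ is fixed. Since $\Lambda\ge2$, taking $C_0$ large makes $\varepsilon$ small and $\Lambda$ large. It also makes each of the finitely many $O^*(\varepsilon^{1/2})$ quantities below as small as needed.

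A quantity is *negligible* if it is $O(e^{-c\Lambda^2})$. Negligible quantities absorb factors of $T$, $C^{n+m}$ and fixed powers of $1/\varepsilon$. All balls are centered at zero, with radius and dimension $O^*(1)$.

A function $f$ on a subset of a ball is **graded** if

$$f=\sum_{j=1}^{p-1}\varepsilon^jf_j+O^*(\varepsilon^p),$$

where $f_j$ is a polynomial of degree at most $j+2$ with coefficients $O^*(1)$. A vector field is graded if it has such an expansion in $C^1$ with degrees at most $j+1$. A map is graded if it is the identity plus a graded field. The coefficients may depend on $\varepsilon$, time and the data, but the bounds are uniform.

By Taylor expansion, compositions and inverses of graded maps are graded. Graded functions remain graded after composition with a graded map, or with an affine map whose coefficients are $O^*(1)$.

**Lemma A.1.**

(a) *Let $w$ be standard Gaussian and let $f(z,w)$ be graded on a set $U$. Suppose that $\mathbb P((z,w)\notin U)$ is negligible for each $z$ considered. Then $\log\mathbb E[e^{f(z,w)}1_U]$ is graded in $z$, with first coefficient $\mathbb Ef_1(z,w)$.*

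(b) *Let a diffeomorphism $\Phi$ and a function $f$ be graded on the ball of radius $2r\ge2$. The pushforward under $\Phi$ of a density that equals $\gamma e^f$ there equals $\gamma e^{\tilde f}$ on the ball of radius $r$, with $\tilde f$ graded. Adding $\varepsilon^jG$ to $\Phi$, where $\deg G\le j+1$, adds $z\cdot G-\operatorname{div}G$ to $\tilde f_j$ and leaves the lower orders unchanged.*

*Proof.* (a) Expand the exponential and then the logarithm. Removing $1_U$ from polynomial moments has a negligible effect. Up to $O^*(\varepsilon^p)$, the result is a linear combination of joint cumulants of $\varepsilon^{j_1}f_{j_1},\dots,\varepsilon^{j_l}f_{j_l}$ with $l<p$.

By Wick's formula, each cumulant is a sum over pairings of the $w$-variables that connect all $l$ factors. Such a pairing has at least $l-1$ pairs. Its degree in $z$ is therefore at most $\sum_i(j_i+2)-2(l-1)=\sum_ij_i+2$.

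(b) Substitute $\Phi^{-1}$ in $\log\gamma+f$ and add $\log\det\nabla\Phi^{-1}$. Each term has the required degree, and the term linear in $G$ is as stated. ∎

### A.3. Stability on a ball

Let $B$ be a ball of radius $\rho\ge\Lambda^2$. We call positive kernels $k_t$ **graded** if, for $z,z'\in B$,

$$\gamma(z')k_t(z',z)=c_t\,\gamma(z)\,g_t(z,z')\,e^{F_t(z',z)}.\tag{A.1}$$

Here $F_t$ is graded, and $g_t(z,\cdot)$ is the density of $\mathcal N(J_tz+a_t,\Gamma_t)$ with

$$\|J_t\|\le\theta,\qquad|a_t|\le C\Lambda,\qquad(1-\theta^2)I\preceq\Gamma_t\preceq I$$

for a constant $\theta<1$. The associated *flow* is $\nu_0\propto\gamma1_B$ and $\nu_t(z)\propto1_B(z)\int_B\nu_{t-1}(z')k_t(z',z)\,dz'$, normalized to have mass one.

**Lemma A.2.**

(a) *The flow has the form $\nu_t=\gamma e^{f}$ on $B$, with $f$ graded uniformly in $t$.*

(b) *Suppose $q_0=\gamma$ and $q_t\propto e^{O(\delta)}\int_Bq_{t-1}k_t$ on $B$, where $\delta=O^*(\varepsilon)$. Then $q_t\propto\nu_te^{O^*(\delta)}$ on $B$.*

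*Proof.* We first prove a contraction estimate. Let $Q_t$ be Markov kernels on $B$ within $O^*(\varepsilon)$ of $g_t$ in total variation, and let positive functions satisfy $v_t\propto e^{O(\delta)}Q_tv_{t-1}$.

Take $L=\lceil C\log\rho\rceil$. A composition of $L$ kernels $g_t$ is Gaussian. Its covariance is at least $(1-\theta^2)I$, and its mean varies by at most $2\theta^L\rho$ over starting points in $B$. The corresponding composition of the $Q_t$ is within $O^*(\varepsilon)$ of it. Any two rows of the latter are thus within $1/4$ in total variation.

Write $o_t$ for the oscillation of $\log v_t$ on $B$. If $o_t\le1$, then $o_{t+L}\le(e^{o_t}-1)/4+CL\delta\le o_t/2+CL\delta$. Also $o_{t+1}\le o_t+C\delta$. Whenever $o_s$ is small, it follows that

$$o_t\le2^{1-(t-s)/L}o_s+CL\delta.\tag{A.2}$$

From any point of $B$, the probability that $g_t$ leaves $B$ is negligible, since $\theta\rho+C\Lambda\le(1-c)\rho$. Hence (A.2) applies to $v_t=\nu_t/\gamma$, with $Q_t\propto g_te^{F_t}1_B$ and $\delta=O^*(\varepsilon)$. This gives $\nu_t=\gamma e^{O^*(\varepsilon)}$.

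The kernels $Q_t(z,dz')\propto\nu_{t-1}(z')k_t(z',z)1_B\,dz'$ are therefore also within $O^*(\varepsilon)$ of $g_t$. Applying (A.2) to $q_t/\nu_t$ proves (b).

For (a), restart the flow from $\gamma$ at time $s=\max(0,t-\lceil C\Lambda\rceil L)$. By (A.2) with $\delta=0$, this changes $\nu_t$ by a factor $e^{O(\varepsilon^p)}$. By (A.1), the restarted flow is proportional to

$$\gamma(z)\,\mathbb E\Big[\exp\Big(\sum_{s<l\le t}F_l(z_{l-1},z_l)\Big)1_{\{z_s,\dots,z_t\in B\}}\;\Big|\;z_t=z\Big],$$

where the chain runs backward with the Gaussian kernels $g_l$. This chain is an affine function of $z$ and of $O^*(1)$ standard Gaussian variables, so Lemma A.1(a) applies. ∎

### A.4. The Bayesian filter

We use the extended Kalman filter to define coordinates. Starting from $\hat x_0=m_0$ and $P_0$, put $A_t=\nabla\Psi(\hat x_{t-1})$ and

$$P_t^f=A_tP_{t-1}A_t^\top+\Sigma,\qquad V_t=HP_t^fH^\top+R,\qquad K_t=P_t^fH^\top V_t^{-1},\qquad P_t=(I-K_tH)P_t^f,$$

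$$\delta_t=\varepsilon^{-1}V_t^{-1/2}\big(Y_t-H\Psi(\hat x_{t-1})\big),\qquad\hat x_t=\Psi(\hat x_{t-1})+\varepsilon K_tV_t^{1/2}\delta_t.$$

The coordinate of a state $x$ at time $t$ is $z=P_t^{-1/2}(x-\hat x_t)/\varepsilon$.

Call an observation record *regular* if $|\delta_t|\le C_1\Lambda$ for $t\le T$. On such a record, induction shows that $|\hat x_t-\Psi(\hat x_{t-1})|\le\delta_0$ and that $P_t^{\pm1}$ are bounded by constants independent of $C_1$. Indeed, the Kalman gain minimizes the covariance, so $P_t$ is at most the covariance obtained with the gains $G_t$ of Assumption 3.1. The lower bound is $P_t\succeq(\Sigma^{-1}+H^\top R^{-1}H)^{-1}$ for $t\ge1$.

Write the forecast of a state with coordinate $z'$ as $\Psi(\hat x_{t-1})+\varepsilon x^f$, and define

$$u_1=P_t^{-1/2}\big((I-K_tH)x^f-K_t\eta\big),\qquad u_2=V_t^{-1/2}(Hx^f+\eta).$$

Taylor expansion of $\Psi$ shows that $u=(u_1,u_2)$ satisfies

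$$u=\mathcal C_tz'+\mathcal G_t(z')+\zeta,\qquad\zeta\sim\mathcal N(0,I-\mathcal C_t\mathcal C_t^\top).\tag{A.3}$$

The field $\mathcal G_t$ is graded and Lipschitz, and its first coefficient is a homogeneous quadratic. Moreover $\|\mathcal C_t\|\le\theta<1$, because $A_tP_{t-1}A_t^\top=P_t^f-\Sigma\preceq\theta^2P_t^f$. We denote the first $n$ rows of $\mathcal C_t$ by $\mathcal F_t$.

For the true state, $u=(z_t,\delta_t)$. The Bayes kernel $k_t(z',z)$ is thus the density of (A.3) at $u=(z,\delta_t)$. It is graded. When $\mathcal G_t=0$, it has the form (A.1) with backward law $\mathcal N(\mathcal C_t^\top u,I-\mathcal C_t^\top\mathcal C_t)$, and the shift by $\mathcal G_t$ adds a graded term to the exponent.

From now on, $B$ has radius $\Lambda^2$ and $\nu_t$ is the flow of these kernels.

**Lemma A.3.** *With high probability, the record is regular and $d_H(\pi_t,\nu_t)$ is negligible for all $t\le T$.*

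*Proof.* With high probability, the true initial coordinate and all true noises have norm at most $\Lambda$. On this event, (A.3) gives $|z_t|\le\theta|z_{t-1}|+C\Lambda+C\varepsilon|z_{t-1}|^2$. By induction, $|z_t|+|\delta_t|\le C\Lambda$, which fixes $C_1$.

The law $\nu_t$ is the posterior conditioned further on $z_0,\dots,z_t\in B$. Its total variation distance to $\pi_t$ is at most the posterior probability that the preceding event fails. By Doob's inequality, that probability is negligible for all $t\le T$, with high probability. ∎

We now fix a regular record and express all laws in these coordinates.

### A.5. The shape of an ensemble filter

Call an analysis step **admissible** if its output is the first block $z$ of $(z,w)=\Phi(Ou)$, where:

- $O$ is an orthogonal matrix;
- $\Phi$ is a diffeomorphism of $\mathbb R^{n+m}$ with $\|\nabla\Phi-I\|\le1/2$;
- $\Phi$ is graded on the ball of radius $\Lambda^{40}$.

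**Lemma A.4.** *Suppose steps $1,\dots,t-1$ are admissible with uniform bounds.*

(a) *For $s<t$, the density of $\mu_s$ is $\gamma e^f$ on $|z|\le\Lambda^8$, with $f$ graded. Also $\mu_s(|z|>r)\le e^{-cr^2}$ for $\Lambda^2\le r\le\Lambda^{16}$. The region outside $B$ contributes negligibly to moments of any fixed order.*

(b) *The forecast $u$ at time $t$ has density $\gamma e^f$ on $|u|\le\Lambda^7$, with $f$ graded.*

(c) *For any admissible step at time $t$, the region $|w|>\Lambda^6$ contributes at most $e^{-c\Lambda^{12}}$ to the density of $z$.*

*Proof.* By (A.3) and the Lipschitz bounds, the conditional density of $(z,w)$ given $z'$ is at most

$$C^{n+m}\exp\big(-c|(z,w)-u_0(z')|^2\big),\qquad|u_0(z')|\le C(1+|z'|).\tag{A.4}$$

On the balls considered, this density is the Gaussian density obtained when $\mathcal G_t=0$ and $\Phi=\mathrm{id}$, multiplied by the exponential of a graded function. This follows from the substitution in Lemma A.1(b).

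For $|z|,|z'|\le\Lambda^{16}$, integrate over $|w|\le\Lambda^{20}$ using Lemma A.1(a). By (A.4), the remaining $w$ contribute $e^{-c\Lambda^{40}}$, whereas the main term is at least $e^{-C\Lambda^{32}}$. The transition kernel of a particle is therefore graded on the ball of radius $\Lambda^{16}$.

A particle in a ball of radius $r\in[\Lambda^2,\Lambda^{16}]$ leaves it in one step only if $|\zeta|\ge cr$. A union bound over time gives the tail estimate in (a). Since $\Psi$ has bounded range, all fixed moments of $z$ are bounded by powers of $\Lambda/\varepsilon$. Cauchy–Schwarz then gives the moment estimate.

Lemma A.2(a) describes the particles that never leave the ball of radius $\Lambda^{16}$. By (A.4), the others contribute at most $e^{-c\Lambda^{32}}$ to the density. This is negligible relative to $\gamma$ on $|z|\le\Lambda^8$, which proves (a).

For (b), integrate (A.3) against $\mu_{t-1}$ over $|z'|\le\Lambda^8$ using Lemma A.1(a). The rest contributes $e^{-c\Lambda^{16}}$, against a main term of at least $e^{-C\Lambda^{14}}$. Part (c) follows from (A.4) and the tail estimate. ∎

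### A.6. One analysis step

**Lemma A.5.** *Suppose $(Z,D)$ has density $\gamma e^f$, with $f$ graded, on a ball of radius $r\ge\Lambda$, and has negligible moments outside it.*

(a) *There is a polynomial $\phi^*=\sum_{j<p}\varepsilon^j\phi_j$ in the span used in (4.2), with $\deg\phi_j\le j+2$ and coefficients of $\phi_j$ of size $O^*(1)$, that has the following property. On the ball of radius $r/2$, the pair $(Z+\nabla_z\phi^*,D)$ has density*

$$\gamma\exp\big(U(z)+V(D)+O^*(\varepsilon^p)\big)\tag{A.5}$$

*for graded functions $U$ and $V$.*

(b) *The smallest solution of (4.2) exists and equals $\phi^*+O^*(\varepsilon^p)$. If the law is changed so that expectations of functions of polynomial growth change by $O^*(\varepsilon^{p-1/2})$, the smallest solution is $\phi^*+O^*(\varepsilon^{p-1/2})$.*

*Proof.* Suppose mixed terms have been removed from the log-density at all orders below $j$. Expand the term of order $j$ in products $h_a(z)h_b(D)$. Its degree is at most $j+2\le p+1$.

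For each mixed term $c_{ab}h_ah_b$, add $-\varepsilon^jc_{ab}h_ah_b/|a|$ to $\phi^*$. Since $(z\cdot\nabla-\operatorname{div}\nabla)h_a=|a|h_a$, Lemma A.1(b) shows that this removes the term and preserves the grading. Induction on $j$ proves (a). In particular, $\phi^*$ solves (4.2) up to $O^*(\varepsilon^p)$.

At $\phi=0$ and the standard Gaussian law, the Jacobian of (4.2) in the coefficients of $\phi$ is diagonal with entries $|a|$, up to a negligible error from the cutoff. For the present laws it differs from this by $O^*(\varepsilon)$, and the second derivatives are $O^*(1)$.

The contraction mapping theorem gives a unique solution in a ball of radius $\Lambda^{-C}$. Its distance from $\phi^*$ is at most $O^*(1)$ times the residual of $\phi^*$. This proves (b). ∎

**Lemma A.6.** *Suppose steps $1,\dots,t-1$ are admissible. Let step $t$ be the degree-$p$ update, or the corrected EnKU with $p=2$. Then*

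$$\mu_t\propto e^{O^*(\varepsilon^p)}\int_B\mu_{t-1}k_t\qquad\text{on }B.\tag{A.6}$$

*Proof.* By Lemma A.4(b), the pair $(Z,D)$ is the image of $u$ under a graded affine map. It therefore has a graded density, and $|d|=O(\Lambda)$. We compare the law of $Z^{\rm a}$ with that of $Z$ given $D=d$. All integrations over $D$ below are justified by Lemmas A.1(a) and A.4(c).

For the degree-$p$ update, Lemma A.5 shows that $(S_D(Z),D)$ has a density of the form (A.5). The marginal density of $S_D(Z)$ and its conditional density at $D=d$ agree up to a factor $e^{O^*(\varepsilon^p)}$ on $|z|\le\Lambda^3$. Applying $S_d^{-1}$ to both laws preserves their density ratio.

For the corrected EnKU, put $M_{ab}=\mathbb E[h_a(Z)h_b(D)]$. Because $(Z,D)$ is whitened, its log-density relative to $\gamma$ is

$$\sum_{|a|+|b|=3}M_{ab}h_a(z)h_b(D)+O^*(\varepsilon^2).$$

Marginalizing keeps the terms with $b=0$. Conditioning also keeps the mixed terms, evaluated at $D=d$. By Lemma A.1(b), those terms are supplied by the field

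$$\sum_{\substack{|a|+|b|=3\\a,b\ne0}}\frac{M_{ab}}{|a|}h_b(d)\nabla h_a(z).$$

This field is the correction in (4.1). To see this, use the identities

$$\sum_{|a|=1}h_a(x)h_a(y)=x\cdot y,\qquad\sum_{|a|=2}h_a(x)h_a(y)=\tfrac12\big((x\cdot y)^2-|x|^2-|y|^2+\dim x\big).$$

In both cases we have proved (A.6) with the integral taken over all of $\mathbb R^n$. It remains to restrict the integral to $B$. The region $\Lambda^2<|z'|\le\Lambda^4$ has negligible relative weight, by (A.1) and Lemma A.4(a). The region $|z'|>\Lambda^4$ contributes $e^{-c\Lambda^8}$, against a main term of at least $e^{-C\Lambda^4}$. ∎

### A.7. Proof of Theorem 4.1 for $p\ge2$

We prove by induction that all steps are admissible, with bounds independent of time, and that $d_H(\mu_t,\nu_t)\le\varepsilon^{p-1/2}$. The distance is negligible at time zero. Assume the claim holds before time $t$.

By Lemmas A.2(a) and A.1(a), the forecast of $\nu_{t-1}$ has a graded density on the ball of radius $\Lambda^{3/2}$, and negligible moments outside it. Its bounds depend only on the model and $p$.

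By Cauchy–Schwarz and Lemma A.4(a), expectations of functions of polynomial growth under the forecasts of $\mu_{t-1}$ and $\nu_{t-1}$ differ by $O^*(\varepsilon^{p-1/2})$. This is at most $\varepsilon^{p-1}$ once $C_0$ is large. Consequently:

- The mean of $u$, its covariance minus $I$, and the coefficients in (4.1) are $O^*(\varepsilon)$.
- By Lemma A.5(b), the field $\nabla_z\phi$ is graded. Its error term is a polynomial of degree at most $p$, which can be included in the coefficient of order $p-1$.

The bounds in these two statements come from $\nu_{t-1}$. They do not involve the admissibility bounds at earlier steps.

The cutoff makes the second derivatives of $\chi\phi$ globally $O^*(\varepsilon^{1/2})$, and it equals one on all balls considered. Thus $(z,D)\mapsto(S_d^{-1}S_D(z),D)$ is a diffeomorphism whose derivative is close to $I$. Step $t$ is therefore admissible, with $O=I$ and bounds independent of $t$.

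Lemma A.6 now holds at all times up to $t$. Lemma A.2(b) gives $\mu_t\propto\nu_te^{O^*(\varepsilon^p)}$ on $B$. The mass outside $B$ is negligible, so $d_H(\mu_t,\nu_t)=O^*(\varepsilon^p)\le\varepsilon^{p-1/2}$. This closes the induction, and Lemma A.3 completes the proof. ∎

### A.8. Proof of Theorem 3.2

Use the grading with $p=2$. Let $M_t^j$ be the vector of Hermite moments of degree $j$ of $\mu_t$.

By Mehler's formula, the linear Gaussian part of (A.3) acts on these vectors by the $j$th symmetric power $\mathcal C_t^{[j]}$, which has norm at most $\theta^j$. If the earlier steps are admissible, Taylor expansion and Lemma A.4 give

$$M^j(u)=\mathcal C_t^{[j]}M_{t-1}^j+\varepsilon s_t^j+O^*(\varepsilon^2),\qquad j=1,2,3.\tag{A.7}$$

The sources $s_t^j=O^*(1)$ are Gaussian expectations involving the quadratic part of $\mathcal G_t$. They are the same for all filters, and $s_t^2=0$ by parity. Write $\sigma_t^j$ for their components in the variable $u_1$.

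A Kalman-type output has mean

$$\mathbb Eu_1+\mathrm{Cov}(u_1,u_2)\mathrm{Cov}(u_2)^{-1}(\delta_t-\mathbb Eu_2),$$

and its covariance is the corresponding Schur complement. Expanding these expressions yields

$$M_t^2=\mathcal F_t^{[2]}M_{t-1}^2+O^*(\varepsilon^2),\qquad M_t^1=\mathcal F_tM_{t-1}^1+\varepsilon\sigma_t^1+O^*(|M_{t-1}^2|+\varepsilon^2).$$

Define $\bar a_0=0$ and $\bar a_t=\mathcal F_t\bar a_{t-1}+\sigma_t^1$, so that $\bar a_t=O^*(1)$. Summing geometric series gives

$$M_t^2=O^*(\varepsilon^2),\qquad M_t^1=\varepsilon\bar a_t+O^*(\varepsilon^2).\tag{A.8}$$

Admissibility follows in the same induction. By (A.7) and (A.8) at time $t-1$, the first two Hermite moments of $u$ are $O^*(\varepsilon)$. Earlier admissibility bounds enter only through terms $O^*(\varepsilon^2)\le\varepsilon$. The output is then $Wu+O^*(\varepsilon)$ with $WW^\top=I+O^*(\varepsilon)$. The polar decomposition of $W$ shows that the step is admissible, with bounds independent of $t$.

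Let $\mu_t^{\rm Q}$ be the filter with the corrected EnKU. Both this update and the EnKU return $u_1$ plus an affine field of size $O^*(\varepsilon)$. Such a field changes only Hermite moments of degree at most two at first order. Both filters therefore satisfy

$$M_t^3=\mathcal F_t^{[3]}M_{t-1}^3+\varepsilon\sigma_t^3+O^*(\varepsilon^2),$$

so their third Hermite moments agree up to $O^*(\varepsilon^2)$.

On $B$, each of the three filters has density $\gamma\big(1+\sum_{1\le|a|\le3}M_ah_a+O^*(\varepsilon^2)\big)$, where $M_a=O^*(\varepsilon)$. The squared Hellinger distance between any two of them is

$$\frac14\sum_{1\le|a|\le3}(M_a-M_a')^2+O^*(\varepsilon^3).$$

To first order, $\mu_t$ and $\mu_t^{\rm E}$ differ only in degree three, by (A.8). The laws $\mu_t^{\rm E}$ and $\mu_t^{\rm Q}$ differ only in degrees one and two. These differences are orthogonal.

The squared norm of the degree-three difference is $|\kappa(\mu_t)-\kappa(\mu_t^{\rm E})|^2/6+O^*(\varepsilon^3)$. This proves (3.2) with $\mu_t^{\rm Q}$ in place of $\pi_t$. Since $d_H(\pi_t,\mu_t^{\rm Q})=O^*(\varepsilon^2)$, the theorem follows, as does the case $p=1$ of Theorem 4.1. ∎

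### A.9. Proof of Theorem 4.2

On balls of radius $O^*(1)$ the cutoff is inactive. Up to negligible errors, the update is then a function $\Theta(u;M)$ of $u$ and of the forecast Hermite moments $M$ of degrees $1,\dots,J$, where $J=p(p+1)$.

The implicit function argument of Lemma A.5 shows that $\Theta$ is smooth for $|M|\le\Lambda^{-C}$, with derivatives $O^*(1)$, and that $\Theta(u;0)=u_1$. Differentiating the Kalman gain and (4.1) or (4.2) at $M=0$ gives

$$\Theta'(u)[M]=\sum_{a,b\ne0}M_{ab}\nabla h_a(u_1)\,g_{ab}(u_2),\tag{A.9}$$

where the $g_{ab}$ are polynomials with coefficients $O^*(1)$. For example, the degree-$p$ update has $g_{ab}=(h_b(\delta_t)-h_b(u_2))/|a|$ on $\mathcal I_p$ and $g_{ab}=0$ elsewhere.

Under the Gaussian law, $\mathbb E[\nabla h_c\cdot\nabla h_a]=|a|1_{a=c}$. Hence the first-order effect of (A.9) on an output moment of degree $j$ involves only input moments of degree greater than $j$.

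Couple each member $z_t^i$ with a mean-field copy $\bar z_t^i$ driven by the same noises. With high probability, all these noises have norm at most $\Lambda$, and $|\bar z_t^i|\le C\Lambda$. Define:

- $R_t=\max_i|z_t^i-\bar z_t^i|$;
- $E_t^j$, the norm of the difference between the empirical and mean-field Hermite moments of degree $j$;
- $r_t=\max(R_t,E_t^1,\dots,E_t^J)$ and $\omega=N^{-1/2}$.

We work until $r_t$ first exceeds $\Lambda^{-C}$, for a sufficiently large $C$.

Apply Hoeffding's inequality after truncating the noises at $\Lambda$. With high probability, each of the $O^*(T)$ averages used below is within $O^*(\omega)$ of its mean. For the members' forecast moments, that mean is conditional on the past.

In particular, for each fixed smooth function of polynomial growth used below, the ensemble average differs from the mean-field expectation by $O^*(\omega+r_{t-1})$. Mehler's formula gives a more precise bound for the error $\delta M^j$ in the forecast moments:

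$$|\delta M^j|\le\theta E_{t-1}^j+O^*(\omega+\varepsilon r_{t-1}).$$

The mean-field moments $\bar M$ are $O^*(\varepsilon)$. Thus $\Theta(u;\bar M)=u_1+O^*(\varepsilon)$ in $C^1$, and

$$\Theta(u;\bar M+\delta M)-\Theta(u;\bar M)=\Theta'(u)[\delta M]+O^*(\varepsilon|\delta M|+|\delta M|^2).$$

Insert this expansion into the output moments. In the term linear in $\delta M$, replace the ensemble average by the Gaussian expectation, at a cost of $O^*(|\delta M|(\varepsilon+\omega+r_{t-1}))$. With $e_t=\omega+\varepsilon r_{t-1}+r_{t-1}^2$, the observation following (A.9) gives

$$E_t^j\le\theta E_{t-1}^j+O^*\Big(e_t+\sum_{j<l\le J}E_{t-1}^l\Big),\qquad R_t\le\theta R_{t-1}+O^*\Big(e_t+\sum_{l\le J}E_{t-1}^l\Big).$$

Initially $r_0=O^*(\omega)$. Sum these triangular inequalities in the order $E^J,\dots,E^1,R$. With $\bar r=\max_{s<t}r_s$, we obtain $r_t\le O^*(\omega+\varepsilon\bar r+\bar r^2)$. By induction, $r_t=O^*(\omega)$ for all $t\le T$, and the stopping threshold is never reached.

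The function $g$ has bounded Lipschitz constant in the coordinate $z$. Its ensemble average is therefore within $O^*(\omega)$ of its average over the mean-field copies. Hoeffding's inequality and Theorem 4.1 finish the proof. ∎

### A.10. Proof of Theorem 4.3

Measure states in units of $\varepsilon$, and put $d=y_\star/\varepsilon$. Expanding the Gaussian transition density shows that, on balls of radius $O^*(1)$, the forecast density is that of $\mathcal N(0,2)$ multiplied by

$$1+\varepsilon^{k-1}q(x)+O^*(\varepsilon^k),\qquad q(x)=\mathbb E[v^k\xi\mid v+\xi=x],$$

up to negligible tail errors. Here $v$ and $\xi$ are independent standard Gaussians. The polynomial $q$ has degree $k+1$ and leading coefficient $2^{-k-1}$.

For bounded $d$, the posterior is the corresponding perturbation of $\mathcal N(2d/3,2/3)$. The first-order change in its $j$th cumulant is

$$\varepsilon^{k-1}(2/3)^j\,\mathbb E_{\mathcal N(2d/3,\,2/3)}\big[q^{(j)}\big].\tag{A.10}$$

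For $j=k$, this is an affine function of $d$ with nonzero slope. The posterior has bounded moments, and the density of $d$ is bounded below on $[0,2]$.

We use one elementary fact. If two laws have bounded sixth central moments, their variances and third central moments differ by at most $C\,d_H$. For $d_H\ge1/2$ this is immediate. Otherwise Chebyshev's inequality bounds the difference of the means, and Cauchy–Schwarz gives the claim.

1. The outputs of a weakly observation-dependent map at $d$ and $d+1$ are translates of each other. By (A.10), the posterior variances differ by at least $c\varepsilon$. The triangle inequality shows that the two errors sum to at least $c\varepsilon$. Integrate over $d\in[0,1]$.

2. The joint forecast law is centrally symmetric, so each of its affine images is symmetric about some point. Since $q$ is even, (A.10) shows that the posterior third central moment has magnitude at least $c\varepsilon^2$ for $d\in[1,2]$. The posterior is therefore at distance at least $c\varepsilon^2$ from each of its reflections. This distance is at most twice the error of the update.

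3. Convergence in Hellinger distance forces $\alpha$ and $\beta$ to remain bounded. The output has third cumulant $6\alpha^3\varepsilon+o(\varepsilon)$, while (A.10) gives $6\varepsilon/27+o(\varepsilon)$ for the posterior. Thus $\alpha\to1/3$. Comparing variances gives $2\alpha^2+\beta^2\to2/3$, and hence $|\beta|\to2/3$. ∎
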